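\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,enumitem,geometry,hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\s}{\mathbf{s}}
\newcommand{\trg}{\mathbf{t}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\FCH}{FCH}

\title[Boundaries, FC-centres and ideal intersection]{Boundaries, FC-centres and the ideal intersection property for groupoid C*-algebras}
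\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eagle, Goerke and Laca proved that a family of open subgroupoids of a Hausdorff \'etale groupoid $G$ detects the ideals of $C^*_r(G)$ if the isotropy groups at a dense set of units can be conjugated into its members. We show that it is enough to control the isotropy of the action of $G$ on a boundary, and that it is necessary to control an FC-centre of $G$. The first condition is also necessary when the family is the unit space, with no transitivity or countability assumption. The second is also sufficient for a class that includes all partial actions of hyperbolic and of virtually nilpotent groups. It follows that every discrete group has an amenable subgroup that detects the ideals of its reduced C*-algebra, and that a second-countable Hausdorff \'etale groupoid, minimal or not, has the ideal intersection property exactly when its generic isotropy group is C*-simple.
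\end{abstract}

\maketitle

\section{Introduction}

Faithfulness of a representation is easier to check when it can be tested on small subalgebras. For an \'etale groupoid $G$, the natural candidates come from open subgroupoids. We say that a family $\HH$ of open subgroupoids \emph{detects ideals} if every nonzero ideal of $C^*_r(G)$ has nonzero intersection with $C^*_r(H)$ for some $H\in\HH$. Equivalently, a representation that is faithful on every $C^*_r(H)$ is faithful. For Hausdorff $G$, Eagle, Goerke and Laca \cite{EGL} proved that this happens when $G$ is \emph{topologically principal relative to} $\HH$, that is, when the units $x$ for which $G^x_x$ is conjugate into a member of $\HH$ are dense. Their condition is far from necessary. If $G$ is a group, it says that $G\in\HH$.

Our main result, Theorem~\ref{thm:main}, weakens this hypothesis and supplies converses. It suffices to conjugate into $\HH$ the finite sets of isotropy that survive in $G\ltimes Y$, where $Y$ is any boundary of $G$. The theorem of \cite{EGL} follows from the case $Y=G^{(0)}$. For $\HH=\{G^{(0)}\}$ the new condition is also necessary. For general $\HH$ we obtain a necessary condition in terms of an FC-centre of $G$, and we prove that it is sufficient whenever the isotropy on some boundary is FC-hypercentral. Three consequences can be stated without boundaries.
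\begin{itemize}
\item Every discrete group $\Gamma$ has an amenable subgroup $A$ such that every nonzero ideal of $C^*_r(\Gamma)$ meets $C^*_r(A)$ nontrivially (Corollary~\ref{cor:group}).
\item If $G$ is second countable and Hausdorff, then $C_0(G^{(0)})$ detects ideals if and only if $G^x_x$ is C*-simple for a comeagre set of $x$ (Theorem~\ref{thm:generic}).
\item For a partial action of a hyperbolic or virtually nilpotent group, an arbitrary family $\HH$ detects ideals if and only if it locally constrains the FC-centre (Theorem~\ref{thm:graded}).
\end{itemize}
We do not obtain one condition that characterizes detection for all pairs $(G,\HH)$; see Remark~\ref{rem:sharp}.

Section~\ref{sec:prelim} introduces flows and local states, and Section~\ref{sec:history} compares our results with earlier ones. Section~\ref{sec:main} contains the definitions and the main theorem, together with a non-Hausdorff version of the sufficient condition. Section~\ref{sec:isotropy} gives criteria in terms of individual isotropy groups. Section~\ref{sec:examples} treats graded groupoids and Toeplitz algebras of monoids.

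\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is an \'etale groupoid with source and target maps $\s,\trg$ and locally compact Hausdorff unit space $X=G^{(0)}$. It is Hausdorff only when we say so. We write $G_x=\s^{-1}(x)$, and $\Iso(G)$ for the union of the isotropy groups $G^x_x$. The set $\Iso(G)$ is closed, and $\Iso(G)^\circ$ is its interior. A set $F\subseteq\Iso(G)$ has fibres $F_x=F\cap G_x$, and it is \emph{invariant} if $\gamma F_{\s(\gamma)}\gamma^{-1}=F_{\trg(\gamma)}$ for all $\gamma\in G$.

Let $C_c(G)$ be the span of the spaces $C_c(B)$ over all open bisections $B$. It acts on $\ell^2(G)$ by $f\delta_\gamma=\sum_{\alpha\in G_{\trg(\gamma)}}f(\alpha)\delta_{\alpha\gamma}$, and its closure is $C^*_r(G)$. The vector state of $\delta_x$ is denoted by $\tau_x$. If $\tau_x(a^*a)=0$ for all $x\in X$, then $a=0$. For Hausdorff $G$ the map $x\mapsto\tau_x$ is weak-* continuous. A \emph{bump function at} $\gamma$ is an $f\in C_c(B)$, for an open bisection $B\ni\gamma$, with $0\le f\le1$ and $f(\gamma)=1$.

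A \emph{$G$-flow} is a locally compact Hausdorff space $Y$ on which $G$ acts continuously along a continuous proper surjection $p\colon Y\to X$. Its fibres are written $Y_x$. By properness, a net $(y_i)$ has a convergent subnet whenever $(p(y_i))$ converges. A \emph{subflow} is a closed invariant subset that meets every fibre. We use the following elementary facts without comment. Fibre products of flows are flows. Closures of invariant sets are invariant. A closed invariant set with dense image in $X$ is a subflow. A continuous equivariant map over $X$ between flows is proper, so it takes subflows to subflows.

The transformation groupoid of a flow is $G\ltimes Y=\{(\gamma,y):\s(\gamma)=p(y)\}$. For $N\subseteq G\ltimes Y$ we regard $N_y$ as the subset $\{g:(g,y)\in N\}$ of $G_{p(y)}$. Pulling back functions embeds $C^*_r(G)$ in $C^*_r(G\ltimes Y)$, because the regular representation at $y$ restricts to the regular representation at $p(y)$.

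Let $A$ be a C*-algebra containing $C^*_r(G)$. Let $D\subseteq A$ be a C*-subalgebra that contains $C_0(X)$ and satisfies $f^*Df\subseteq D$ for all bump functions $f$. A state of $D$ is \emph{local at} $x$ if it restricts to evaluation at $x$ on $C_0(X)$. We write $L(D)$ for the space of local states, with the weak-* topology.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item Let $\psi$ be a state of $A$ that is local at $x$, with GNS representation $\pi$ and cyclic vector $\xi$. If $f$ is a bump function at $\gamma\in G_x$, then $\xi_\gamma:=\pi(f)\xi$ is a unit vector that does not depend on $f$. Put $\psi(\gamma):=\psi(f)$. Then
\begin{equation}\label{eq:gns}
\pi(h)\xi_\gamma=\sum_{\alpha\in G_{\trg(\gamma)}}h(\alpha)\xi_{\alpha\gamma},\qquad
\langle\xi_\gamma,\xi_\beta\rangle=
\begin{cases}\psi(\beta^{-1}\gamma)&\text{if }\trg(\gamma)=\trg(\beta),\\0&\text{otherwise,}\end{cases}
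\end{equation}
for $h\in C_c(G)$ and $\beta,\gamma\in G_x$.
\item $L(D)$ is a $G$-flow under $\gamma\psi:=\psi(f^*\,\cdot\,f)$, where $f$ is a bump function at $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\psi$ is multiplicative on $C_0(X)$, we have $\pi(b)\xi=b(x)\xi$ for $b\in C_0(X)$. For $h\in C_c(B)$ we have $h^*h\in C_0(X)$, so $\|\pi(h)\xi\|^2=\sum_{\alpha\in G_x}|h(\alpha)|^2$. Let $f\in C_c(B)$ and $f'\in C_c(B')$ be bump functions at $\gamma$, and choose $b\in C_c(\s(B\cap B'))$ with $b(x)=1$. Then $(f-f')b\in C_c(B\cap B')$ vanishes on $G_x$, so $\pi(f)\xi=\pi(f')\xi$. The norm identity also gives $\pi(h)\xi=\sum_{\alpha\in G_x}h(\alpha)\xi_\alpha$. Applying this to $hf$ gives the first formula. The second follows from the first by taking $h$ to be the adjoint of a bump function at $\beta$.

(2) Extend $\psi$ to a state of $A$. Then $\gamma\psi$ is the vector state of $\xi_\gamma$, so it is well defined and local at $\trg(\gamma)$. Products of bump functions are bump functions, so this is an action. It is continuous because one bump function can serve for all arrows near $\gamma$. The local states over a compact set $K\subseteq X$ are the positive contractive functionals that restrict to evaluation at a point of $K$, so they form a compact set. Every fibre is nonempty because states extend.
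\end{proof}

We put $S(G)=L(C^*_r(G))$. For $\varphi\in S(G)_x$, the function $\varphi$ on $G_x$ vanishes off $G^x_x$, and
\[
\varphi(h)=\sum_{g\in G_x}h(g)\varphi(g),\qquad(\gamma\varphi)(\gamma g\gamma^{-1})=\varphi(g)\quad(g\in G^x_x).
\]
The map $(g,\varphi)\mapsto\varphi(g)$ is continuous on $G\ltimes S(G)$. We call $\varphi$ \emph{trivial on} $Q\subseteq G$ if it vanishes on $(Q\cap G_x)\setminus\overline X$. If $G$ is Hausdorff, then $\overline X=X$, and $\tau_x$ is the only state in $S(G)_x$ that is trivial on $G$. The local states that annihilate a given ideal form a closed invariant subset of $S(G)$.

For a flow $Y$ we put $\Prob(Y)=L(C_0(Y))$. This is the flow of probability measures carried by single fibres. With $\GG=G\ltimes Y$, note that $L(C^*_r(\GG))$ consists of states that are local over $X$, while its subset $S(\GG)$ consists of states that are local over $Y$. For $\psi\in S(\GG)_y$ we have $\psi(\gamma,y)=\psi(\gamma)$ and $(\gamma,y)\psi=\gamma\psi$.

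\section{Earlier criteria for detecting ideals}\label{sec:history}

One line of work starts from topological freeness \cite{KT,AS}. Brown, Nagy, Reznikoff, Sims and Williams \cite{BNRSW} showed that $\Iso(G)^\circ$ detects ideals for second-countable Hausdorff $G$, and \cite{EGL} replaced it by a family of subgroupoids. Christensen and Neshveyev \cite[Theorem~4.7]{CN2} and Starling \cite[Proposition~2.2]{Sta} also allow non-Hausdorff groupoids covered by countably many bisections, and work modulo the singular ideal. In these uniqueness theorems the subgroupoids contain, up to conjugacy, the full isotropy groups at a dense set of units.

A second line starts from C*-simplicity \cite{KK,BKKO,Haa,Ken}. It allows large isotropy but concerns the subalgebra $C_0(X)$. Following Borys \cite{Bor}, Kennedy, Kim, Li, Raum and Ursu \cite{KKLRU} characterized the ideal intersection property of $C_0(X)$ through the Furstenberg boundary of $G$. Their dynamical characterizations \cite[Theorems~B and~D]{KKLRU} need an extra hypothesis, such as topological transitivity, because stabilizers on that boundary need not be amenable. Lemma~\ref{lem:means} below is our substitute for amenability. Boldrini \cite[Theorem~A]{Bol} extended results for group actions due to Ozawa, to Bray and Kennedy, and to himself. He showed that a minimal second-countable Hausdorff \'etale groupoid with compact unit space has simple reduced C*-algebra exactly when its generic isotropy group is C*-simple. Theorem~\ref{thm:generic} removes minimality and compactness, and its proof uses his Baire category argument.

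For groups, Brix, Bruce, Li and Scarparo \cite{BBLS} showed that maximal ideals of $C^*_r(\Gamma)$ are induced from a stabilizer of the Furstenberg boundary, and that primitive ideals need not be. Corollary~\ref{cor:group} shows that the stabilizer nevertheless detects every nonzero ideal.

FC-centres appear in the intersection theorems for group rings \cite[Chapter~9]{Pas}. FC-hypercentral groups are central to work on twisted group algebras \cite{BO} and crossed products \cite{GU,KKS}. Primitive ideals for isotropy of local polynomial growth are studied in \cite{CN3}. Our use of the upper FC-series is modelled on the group case.

\section{Locally constrained isotropy}\label{sec:main}

We change the definition of \cite{EGL} in two ways: isotropy is computed on a boundary, and only finite subsets of it need to be conjugated. The following notion of boundary is modelled on \cite{Gla,KKLRU}.

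\begin{defn}
A $G$-flow $Y$ is a \emph{boundary} if every subflow of $\Prob(Y)$ contains $\delta_y$ for all $y\in Y$.
\end{defn}

A boundary has no proper subflow. Hence each of its nonempty open invariant subsets contains an entire fibre.

\begin{defn}
Let $\HH$ be a family of open subgroupoids of $G$. A nonempty finite set $Q\subseteq G^x_x$ is \emph{captured} if $\gamma Q\gamma^{-1}\subseteq H$ for some $\gamma\in G_x$ and $H\in\HH$. Let $Y$ be a $G$-flow, and let $N$ be an open subgroupoid of $G\ltimes Y$ with $Y\subseteq N\subseteq\Iso(G\ltimes Y)$. We say that $\HH$ \emph{locally constrains} $N$ if, for every $n\ge1$, the points at which $\{g_1,\dots,g_n\}$ is captured are dense in
\[
N^{[n]}=\{(g_1,\dots,g_n,y)\in G^n\times Y:g_1,\dots,g_n\in N_y\}.
\]
\end{defn}

The projection $N^{[n]}\to Y$ is open. So it is enough that all finite subsets of $N_y$ be captured for a dense set of $y$.

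\begin{defn}
Let $G$ be Hausdorff, and let $N$ be an invariant open subgroupoid with $X\subseteq N\subseteq\Iso(G)$. Let $N'$ be the union of all invariant open sets $F\subseteq\Iso(G)$ such that each $F_x$ lies in finitely many cosets of $N_x$. These sets are closed under finite unions, products and inverses, so $N'$ is again an invariant open subgroupoid. Put $N_0=X$ and $N_{\alpha+1}=N_\alpha'$, and take unions at limit ordinals. The \emph{FC-centre} of $G$ is $\FC(G)=N_1$, and we put $\FCH(G)=\bigcup_\alpha N_\alpha$. We say that $G$ has \emph{FC-hypercentral isotropy} if $\FCH(G)$ is dense in $\Iso(G)^\circ$.
\end{defn}

\begin{example}\label{ex:EGL}
The unit space $X$ is a boundary, and $G\ltimes X=G$. If $G$ is topologically principal relative to $\HH$, then $\HH$ locally constrains $\Iso(G)^\circ$.
\end{example}

\begin{example}\label{ex:group}
For a discrete group $\Gamma$, the boundaries are the minimal strongly proximal compact $\Gamma$-spaces, and $\FC(\Gamma)$ and $\FCH(\Gamma)$ have their usual meanings. The fibre of $\Iso(\Gamma\ltimes Y)^\circ$ at $y$ is the group $\Gamma^0_y$ of elements that fix a neighbourhood of $y$ pointwise. Orbits in a boundary $Y$ are dense, so any one of the subgroups $\Gamma^0_y$ locally constrains $\Iso(\Gamma\ltimes Y)^\circ$.
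\end{example}

\begin{thm}\label{thm:main}
Let $G$ be a Hausdorff \'etale groupoid and let $\HH$ be a family of open subgroupoids. Consider the following conditions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\HH$ locally constrains $\Iso(G\ltimes Y)^\circ$ for some boundary $Y$.
\item $\HH$ detects ideals in $C^*_r(G)$.
\item $\HH$ locally constrains $\FC(G)$.
\end{enumerate}
Then \textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\HH=\{X\}$, then \textup{(i)} and \textup{(ii)} are equivalent. That is, $C_0(X)$ has the ideal intersection property if and only if $\Iso(G\ltimes Y)^\circ=Y$ for some boundary $Y$.
\item If $G\ltimes Y$ has FC-hypercentral isotropy for some boundary $Y$, then \textup{(ii)} and \textup{(iii)} are equivalent for every $\HH$.
\end{enumerate}
\end{thm}

By Example~\ref{ex:EGL}, this contains the main theorem of \cite{EGL}. To prove that an ideal is zero, we start with local states that annihilate it and make them trivial on larger and larger sets. The next four results do not require $G$ to be Hausdorff.

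\begin{lem}\label{lem:capture}
Let $I$ be an ideal of $C^*_r(G)$ with $I\cap C^*_r(H)=0$ for all $H\in\HH$.
\begin{enumerate}
\item If $Q\subseteq G^x_x$ is captured, then some $\varphi\in S(G)_x$ annihilates $I$ and is trivial on $Q$.
\item If $\HH$ locally constrains $N\subseteq G\ltimes Y$, then for every $y\in Y$ some $\varphi\in S(G)_{p(y)}$ annihilates $I$ and is trivial on $N_y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $\gamma Q\gamma^{-1}\subseteq H$, so that $z=\trg(\gamma)\in H^{(0)}$. Since $C^*_r(H)$ embeds in $C^*_r(G)/I$, the state $\tau_z|_{C^*_r(H)}$ extends to a state $\psi$ of $C^*_r(G)$ that annihilates $I$. On $C_0(X)$ this state is a measure of mass at most one that agrees with $\delta_z$ on $H^{(0)}$. Thus $\psi\in S(G)_z$. It is trivial on $H$, so $\varphi=\gamma^{-1}\psi$ works.

(2) Approximate a point $(g_1,\dots,g_n,y)\in N^{[n]}$ by a net of captured points, and apply (1) to each of them. A cluster point of the resulting states lies in $S(G)_{p(y)}$ and annihilates $I$. It is trivial on $\{g_1,\dots,g_n\}$, because $G\setminus\overline X$ is open and $(g,\varphi)\mapsto\varphi(g)$ is continuous. Compactness of $S(G)_{p(y)}$ now gives one state that works for all of $N_y$.
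\end{proof}

\begin{lem}\label{lem:closing}
Let $T\subseteq S(G)$ be closed, $W\subseteq G$ open and $Z\subseteq G$ nowhere dense. If every fibre $T_x$ contains a state vanishing on $W\setminus Z$, then every $T_x$ contains a state vanishing on $W$.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_n\in W\cap G_x$, and choose open bisections with $g_j\in B_j\subseteq W$. The set $\bigcup_j\s(B_j\cap Z)$ is nowhere dense, so there is a net $x_i\to x$ outside it. Choose $\varphi_i\in T_{x_i}$ vanishing on $W\setminus Z$. Then $\varphi_i$ vanishes on each $B_j\cap G_{x_i}$, so a cluster point vanishes at $g_1,\dots,g_n$. Now use compactness of $T_x$.
\end{proof}

Contracting a state to a boundary point is a familiar step in the theory of C*-simplicity \cite{BKKO,Haa,Ken}. Here we contract a state and a marked point together. In this way, what we know about the state on the stabilizer of the marked point passes to the limit.

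\begin{lem}\label{lem:contract}
Let $Y$ be a boundary, let $\GG=G\ltimes Y$, and let $\Sigma$ be a subflow of $Y\times_XL(C^*_r(\GG))$. For every $y\in Y$ there is $\psi\in S(\GG)_y$ with $(y,\psi)\in\Sigma$.
\end{lem}

\begin{proof}
The map $(z,\psi)\mapsto\frac12(\delta_z+\psi|_{C_0(Y)})$ is continuous and equivariant, so it takes $\Sigma$ to a subflow of $\Prob(Y)$. Hence some $(z,\psi)\in\Sigma$ is mapped to $\delta_y$. This forces $z=y$ and $\psi|_{C_0(Y)}=\delta_y$.
\end{proof}

\begin{prop}\label{prop:boundary}
Let $Y$ be a boundary, let $N=\Iso(G\ltimes Y)^\circ$, and let $T\subseteq S(G)$ be closed and invariant. Suppose that for every $x\in X$ there are $y\in Y_x$ and $\varphi\in T_x$ with $\varphi$ trivial on $N_y$. Then every $T_x$ contains a state that is trivial on $G$.
\end{prop}

\begin{proof}
Put $\GG=G\ltimes Y$. Let $\Sigma$ consist of the pairs $(y,\psi)\in Y\times_XL(C^*_r(\GG))$ such that $\psi|_{C^*_r(G)}$ lies in $T$ and is trivial on $N_y$. This set is invariant. It is closed because $N$ and $G\setminus\overline X$ are open. It meets every fibre because states extend. So Lemma~\ref{lem:contract} applies to $\Sigma$.

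Local states of $\GG$ vanish off $\Iso(\GG)$. Therefore every fibre of the closed set $\widetilde T=\{\psi\in S(\GG):\psi|_{C^*_r(G)}\in T\}$ contains a state vanishing on $W\setminus Z$, where
\[
W=\{(g,y)\in\GG:g\notin\overline X\},\qquad Z=\Iso(\GG)\setminus N.
\]
The set $Z$ is nowhere dense. By Lemma~\ref{lem:closing} for $\GG$, every fibre of $\widetilde T$ contains a state vanishing on $W$. Restrict these states to $C^*_r(G)$.
\end{proof}

From here to the end of the proof of Theorem~\ref{thm:main}, $G$ is Hausdorff. For part (a) we need a boundary whose stabilizers behave like amenable groups. We combine the classical construction of boundaries from minimal convex sets \cite[Chapter~III]{Gla} with Day's convexity argument. Let $\ell^\infty(G)$ act on $\ell^2(G)$ by multiplication. By Lemma~\ref{lem:local}, $L(\ell^\infty(G))$ is a flow. Its fibres are convex and the action is affine.

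\begin{lem}\label{lem:means}
There is a boundary $Y\subseteq L(\ell^\infty(G))$. For every $y\in Y$ there is $\varphi\in S(G)_{p(y)}$ such that $\varphi(g)=1$ whenever $gy=y$.
\end{lem}

\begin{proof}
By Zorn's lemma and compactness of the fibres, there is a subflow $C$ of $L(\ell^\infty(G))$ that is minimal among those with convex fibres. Let $Y$ be the closure of the union of the sets of extreme points of the fibres $C_x$. It is a subflow. The barycentre map $\beta\colon\Prob(C)\to C$ is continuous and equivariant.

If $Z\subseteq C$ is a subflow, then $\beta(\Prob(Z))$ is a subflow whose fibres are the closed convex hulls of the $Z_x$. It therefore equals $C$, and Milman's theorem gives $Y\subseteq Z$. Now let $M$ be a subflow of $\Prob(Y)$. Taking $Z=\beta(M)$, we see that each extreme point $y$ of a fibre $C_x$ is the barycentre of a measure in $M$. That measure must be $\delta_y$. Since $M$ is closed, it contains $\delta_y$ for all $y\in Y$. So $Y$ is a boundary.

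Suppose $g_1,\dots,g_n$ fix $y$, and let $f_j$ be a bump function at $g_j$. For $\mu\in\ell^1(G)$ let $f_j\cdot\mu\in\ell^1(G)$ be the functional $\mu(f_j^*\,\cdot\,f_j)$ on $\ell^\infty(G)$. Choose probability vectors $\mu_i\in\ell^1(G)$ converging weak-* to $y$. Then $f_j\cdot\mu_i-\mu_i\to0$ weakly in $\ell^1(G)$ for each $j$. After passing to convex combinations of tails, we may assume that this convergence is in norm. The unit vectors $\eta_i=\mu_i^{1/2}$ satisfy $f_j\eta_i=(f_j\cdot\mu_i)^{1/2}$, so
\[
\|f_j\eta_i-\eta_i\|_2^2\le\|f_j\cdot\mu_i-\mu_i\|_1\longrightarrow0.
\]
A cluster point $\varphi$ of their vector states on $C^*_r(G)$ agrees with $y$ on $C_0(X)$. Thus $\varphi\in S(G)_{p(y)}$, and $\varphi(g_j)=1$ for all $j$. Compactness of $S(G)_{p(y)}$ finishes the proof.
\end{proof}

Part (b) needs a way to produce elements of the FC-centre. The next lemma plays the role that B.~H.~Neumann's coset covering lemma plays for groups.

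\begin{lem}\label{lem:blocking}
Let $T$ be a $G$-flow and let $P\subseteq G\ltimes T$ be open. Suppose that each $P_t$ is a finite subset of $\Iso(G)$, and that $P_{\gamma t}=\gamma P_t\gamma^{-1}$ for all $(\gamma,t)\in G\ltimes T$. If no $P_t$ meets $\FC(G)$, then every fibre of $T$ contains a point $t$ with $P_t=\emptyset$.
\end{lem}

\begin{proof}
Call a finite set $Q\subseteq G_x$ \emph{blocking at $x$} if it meets $P_t$ for every $t\in T_x$. Suppose the conclusion fails at some unit. Since $P$ is open and the fibre is compact, a blocking set exists there. Let $k\ge1$ be the least size of a blocking set at any unit, and let $K$ be the union of all blocking sets of size $k$. By minimality, each element of $K$ lies in some $P_t$. So $K$ is a nonempty invariant subset of $\Iso(G)$ that is disjoint from $\FC(G)$. We show that $K$ is open and has finite fibres. This gives $K\subseteq\FC(G)$, a contradiction.

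Let $\{g_1,\dots,g_k\}$ be blocking at $x$, and choose open bisections $B_j\ni g_j$. The set of $t$ for which $P_t$ meets $\bigcup_jB_j$ is open and contains $T_x$. By properness it contains $T_{x'}$ for all $x'$ near $x$. For such $x'$, the set $G_{x'}\cap\bigcup_jB_j$ is blocking and has at most $k$ elements, so it lies in $K$. Hence $K$ is open.

Fix $x$. A set $Q_0\subseteq G_x$ with $|Q_0|<k$ misses $P_t$ for some $t\in T_x$. Every blocking set containing $Q_0$ then contains $Q_0\cup\{g\}$ for one of the finitely many $g\in P_t$. Starting from $Q_0=\emptyset$ and repeating this $k$ times, we find that only finitely many sets of size $k$ are blocking at $x$.
\end{proof}

\begin{prop}\label{prop:FC}
Suppose that $G$ has FC-hypercentral isotropy. Let $T\subseteq S(G)$ be closed and invariant, and suppose every $T_x$ contains a state that is trivial on $\FC(G)$. Then $\tau_x\in T$ for all $x\in X$.
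\end{prop}

\begin{proof}
Let $T^\alpha$ be the closed invariant set of states in $T$ that are trivial on $N_\alpha$. We show by induction on $\alpha\ge1$ that $T^\alpha$ meets every fibre. The case $\alpha=1$ is the hypothesis, and limit ordinals follow from compactness.

Suppose $T^\alpha$ is a subflow, and write $N=N_\alpha$. If $\varphi\in T^\alpha_x$, then the vectors $\xi_n$ for $n\in N_x$ are orthonormal by \eqref{eq:gns}. Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{n\in N_x}|\varphi(n^{-1}g)|^2=\sum_{n\in N_x}|\langle\xi_g,\xi_n\rangle|^2\le1\qquad(g\in G^x_x).
\end{equation}
Let $F$ be one of the sets in the definition of $N'$, let $\varepsilon>0$, and put
\[
P=\{(g,\varphi)\in G\ltimes T^\alpha:g\in F\setminus\overline N,\ |\varphi(g)|>\varepsilon\}.
\]
This set is open and equivariant. Each $P_\varphi$ is finite by \eqref{eq:bessel}, and it misses $\FC(G)\subseteq N$. By Lemma~\ref{lem:blocking}, each $T^\alpha_x$ contains a state with $|\varphi|\le\varepsilon$ on $F_x\setminus\overline N$. The sets $F$ are closed under finite unions, so by compactness each $T^\alpha_x$ contains a state vanishing on $N'\setminus\overline N$. Lemma~\ref{lem:closing}, with $W=N'\setminus X$ and $Z=\overline N\setminus N$, completes the inductive step.

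Thus every $T_x$ contains a state that is trivial on $\FCH(G)$. The closed set $Z=\Iso(G)\setminus\FCH(G)$ has empty interior by hypothesis. Apply Lemma~\ref{lem:closing} once more, with $W=G\setminus X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(i)$\Rightarrow$(ii).} Let $I$ be an ideal that meets each $C^*_r(H)$ trivially, and let $T$ be the set of local states that annihilate $I$. By Lemma~\ref{lem:capture}(2) and Proposition~\ref{prop:boundary}, $\tau_x\in T$ for all $x$. Hence $I=0$.

\smallskip
\emph{(ii)$\Rightarrow$(iii).} A nonempty open subset of $\FC(G)^{[n]}$ contains a set of the form $\{(\sigma_1(x),\dots,\sigma_n(x),x):x\in U\}$. Here $U\subseteq X$ is open and nonempty, and the $\sigma_j$ are continuous sections with values in an invariant open set $F=F^{-1}\subseteq\Iso(G)$ with finite fibres. It suffices to show that $F_x$ is captured for some $x\in U$.

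The function $x\mapsto|F_x|$ is lower semicontinuous because $G$ is Hausdorff. By Baire's theorem it is bounded on a nonempty open subset of $U$, and it is constant near a point where it attains its maximum on that subset. After shrinking $U$, we may therefore assume that $F\cap\s^{-1}(U)$ is a disjoint union of $m\ge1$ open bisections with source $U$. We also discard the part of $F$ that does not lie over the saturation $\trg(\s^{-1}(U))$. Define an operator on $\ell^2(G)$ by
\[
\Delta\delta_\gamma=\sum_{g\in F_{\trg(\gamma)}}\delta_{g\gamma}=\sum_{g\in F_{\s(\gamma)}}\delta_{\gamma g}.
\]
It is self-adjoint, with norm at most $m$. By the second formula it commutes with $C^*_r(G)$, and by the first, $\Delta b\in C_c(G)$ for $b\in C_c(U)$.

Fix $u\in U$ and $b,b'\in C_c(U)$ with $b(u)=1$ and $b'b=b$. Then $\Delta^kb=(\Delta b')^kb\in C_c(G)$ for all $k\ge0$, so
\[
z:=(\Delta-m+1)_+\,b\in C^*_r(G).
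\]
The group $\Lambda=\langle F_u\rangle$ is generated by a finite conjugation-invariant set. Its centre therefore has finite index, and $\Lambda$ is amenable. On the invariant subspace $\ell^2(\Lambda)$, the operator $b$ is the identity and $\Delta$ has $m$ in its spectrum. Thus $z\ne0$.

Let $q$ be the spectral projection of $\Delta$ for $(m-1,m]$. It commutes with $C^*_r(G)$ and satisfies $qz=z$, so $qa=a$ for all $a$ in the ideal generated by $z$. By (ii), this ideal contains a nonzero $a\in C^*_r(H)$ for some $H\in\HH$. Choose a unit vector $\eta\in a\ell^2(H)\subseteq\ell^2(H)$. Then $q\eta=\eta$, so $\langle\Delta\eta,\eta\rangle>m-1$.

The compression of $\Delta$ to $\ell^2(H)$ is a symmetric matrix of zeros and ones. Its column at $\gamma\in H$ has $|F_{\trg(\gamma)}\cap H|$ ones. Since its norm exceeds $m-1$, some column has $m$ ones. Hence $F_w\subseteq H$ for some $w$ in the saturation of $U$. By invariance, $F_x$ is captured for some $x\in U$.

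\smallskip
\emph{Part (a).} Assume that $C_0(X)$ detects ideals. Let $Y$ be the boundary of Lemma~\ref{lem:means}, and put $\GG=G\ltimes Y$ and $N=\Iso(\GG)^\circ$. Consider the pairs $(y,\psi)\in Y\times_XL(C^*_r(\GG))$ with $\psi(g)=1$ for all $g\in N_y$. They form an invariant set, which is closed because $N$ is open, and which meets every fibre by Lemma~\ref{lem:means} and extension of states. By Lemma~\ref{lem:contract}, for every $y$ there is $\psi_y\in S(\GG)_y$ that equals $1$ on $N_y$. Let $J\subseteq C^*_r(\GG)$ be the intersection of the kernels of the GNS representations $\pi_y$ of these states.

We have $J\cap C_0(X)=0$, so $J\cap C^*_r(G)=0$ by assumption. Each $\tau_x$ therefore extends to a state of $C^*_r(\GG)$ that annihilates $J$. Consequently the pairs $(y,\psi)$ with $\psi(J)=0$ and $\psi|_{C^*_r(G)}=\tau_{p(y)}$ form a subflow. By Lemma~\ref{lem:contract}, for each $y$ there is such a pair with $\psi\in S(\GG)_y$. Since $\psi(g,y)=\psi(g)$, this state is $\tau_y$. Hence $J=0$.

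Let $B\subseteq N$ be an open bisection and let $f\in C_c(B)$. Define $b\in C_c(\s(B))$ by $b\circ\s|_B=f$. The vectors $\xi_\gamma$, $\gamma\in\GG_y$, span a dense subspace of the space of $\pi_y$. If $n\in N$ and $\s(n)=\trg(\gamma)$, then
\[
\langle\xi_{n\gamma},\xi_\gamma\rangle=\psi_y(\gamma^{-1}n\gamma)=1,
\]
so $\xi_{n\gamma}=\xi_\gamma$. By \eqref{eq:gns}, $\pi_y(f)=\pi_y(b)$ for all $y$. Thus $f-b\in J=0$. It follows that $N=Y$, and (i) holds.

\smallskip
\emph{Part (b).} Let $Y$ be a boundary such that $\GG=G\ltimes Y$ has FC-hypercentral isotropy. Consider the invariant open set
\[
E=\{(g,y)\in\Iso(\GG)^\circ:g\in\FC(G)\}.
\]
We claim that $\FC(\GG)\subseteq\overline E$. Let $F\subseteq\Iso(\GG)$ be open and invariant with finite fibres, and put $P=F\setminus\overline E$. No $P_y$ meets $\FC(G)$. By Lemma~\ref{lem:blocking}, the open invariant set $\{y:P_y\ne\emptyset\}$ contains no fibre of $Y$. Since $Y$ is a boundary, this set is empty, which proves the claim.

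Now assume (iii), and let $I$ be an ideal of $C^*_r(G)$ that meets each $C^*_r(H)$ trivially. By Lemma~\ref{lem:capture}(2) for the flow $X$, the pairs $(y,\psi)$ such that $\psi|_{C^*_r(G)}$ annihilates $I$ and is trivial on $\FC(G)$ form a subflow of $Y\times_XL(C^*_r(\GG))$. By Lemma~\ref{lem:contract}, every fibre of the closed $\GG$-invariant set
\[
T=\{\psi\in S(\GG):\psi(I)=0\}
\]
contains a state that is trivial on $E$. Apply Lemma~\ref{lem:closing} to $\GG$, with $W=\FC(\GG)\setminus Y$ and $Z=\overline E\setminus E$. Every fibre of $T$ then contains a state that is trivial on $\FC(\GG)$. Proposition~\ref{prop:FC} for $\GG$ gives $\tau_y(I)=0$ for all $y$, so $I=0$.
\end{proof}

\begin{rem}\label{rem:sharp}
Neither of the two general implications can be reversed. The centre of the discrete Heisenberg group is its FC-centre, so it detects ideals by (b). It fails (i), because an amenable group has only the one-point boundary. The trivial subgroup of a nontrivial amenable ICC group satisfies (iii), but it does not detect the augmentation ideal.
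\end{rem}

Without the Hausdorff assumption, condition (i) detects ideals modulo the singular ideal. This ideal consists of the $a\in C^*_r(G)$ such that $\tau_x(a^*a)=0$ off a meagre subset of $X$; see \cite{KM,KKLRU}.

\begin{thm}
Let $G$ be any \'etale groupoid, and suppose that $\HH$ satisfies condition \textup{(i)}. Then every ideal $I$ that meets each $C^*_r(H)$ trivially is contained in the singular ideal.
\end{thm}

\begin{proof}
Lemma~\ref{lem:capture} and Proposition~\ref{prop:boundary} give states $\varphi_x\in S(G)_x$ that annihilate $I$ and are trivial on $G$. For $f\in C_c(B)$ we have $\varphi_x(f)=\tau_x(f)$ unless $x$ lies in the nowhere dense set $\s(B\cap(\overline X\setminus X))$. If $a\in I$, then $a^*a$ lies in the closed span of countably many such $f$. So $\tau_x(a^*a)=\varphi_x(a^*a)=0$ off a meagre set.
\end{proof}

\section{C*-algebras of isotropy groups}\label{sec:isotropy}

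A \emph{boundary subgroup} of a discrete group $\Gamma$ is a subgroup $\Gamma^0_y$ as in Example~\ref{ex:group}, where $y$ is a point of some $\Gamma$-boundary. A \emph{Furstenberg subgroup} is the stabilizer of a point of the universal boundary $\partial_F\Gamma$. We use the following facts.
\begin{itemize}
\item Furstenberg subgroups are amenable \cite[Proposition~2.7]{BKKO}.
\item They are trivial if and only if $\Gamma$ is C*-simple, that is, $C^*_r(\Gamma)$ is simple; see \cite{KK} and \cite[Theorem~3.1]{BKKO}.
\item If $\Gamma$ is not C*-simple, then some finite subset of $\Gamma\setminus\{e\}$ meets every conjugate of some amenable subgroup \cite[Theorem~1.1]{Ken}.
\end{itemize}
Example~\ref{ex:group} and Theorem~\ref{thm:main} give the following at once.

\begin{cor}\label{cor:group}
Every boundary subgroup of a discrete group $\Gamma$ detects ideals in $C^*_r(\Gamma)$. In particular, every Furstenberg subgroup is an amenable subgroup that detects ideals.
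\end{cor}

To use this inside a groupoid we need the norm of Christensen and Neshveyev \cite{CN1,CN2} on the group algebra of $G^x_x$,
\[
\|h\|_e=\inf\{\|f\|:f\in C_c(G),\ f|_{G^x_x}=h\}.
\]
It dominates the reduced norm, and we call $x$ \emph{tame} if the two norms agree. For tame $x$, every $\varphi\in S(G)_x$ defines a state of $C^*_r(G^x_x)$, because $\varphi(f)$ depends only on $f|_{G^x_x}$. In the transformation groupoid of a partial action of a discrete group, all units are tame \cite[Corollary~4.15]{CN1}.

\begin{lem}[cf.\ {\cite[Theorem~5.1]{CN2}}]\label{lem:tame}
If $G$ is second countable and Hausdorff, then the tame units are comeagre.
\end{lem}

\begin{proof}
Put $N=\Iso(G)^\circ$. Then $G^x_x=N_x$ off the meagre set $\s(\Iso(G)\setminus N)$. For $f\in C_c(N)$ let $n_f(x)$ be the reduced norm of $f|_{N_x}$. Its square is the supremum of the quotients $\tau_x(k^*f^*fk)/\tau_x(k^*k)$ over $k\in C_c(N)$ with $\tau_x(k^*k)>0$. So $n_f$ is lower semicontinuous, and its points of continuity are comeagre. For $b\in C_c(X)$ we have $\|bf\|=\sup_{x'}|b(x')|n_f(x')$. Hence $\|f|_{N_x}\|_e\le n_f(x)$ at every point of continuity with $G^x_x=N_x$. A countable set of functions $f$ yields, for every $x$, all elements of the group algebra of $N_x$ with coefficients in $\Q(i)$. This suffices, since both norms are dominated by the $\ell^1$-norm.
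\end{proof}

\begin{prop}\label{prop:pointwise}
Let $G$ be Hausdorff. Suppose that for a dense set of tame units $x$, the group $G^x_x$ has a boundary subgroup all of whose finite subsets are captured. Then $\HH$ detects ideals.
\end{prop}

\begin{proof}
Let $I$ meet each $C^*_r(H)$ trivially, and let $x$ be one of the given units. Put $\Gamma=G^x_x$. Since $x$ is tame, the states in $S(G)_x$ that annihilate $I$ form a compact invariant subset $T$ of $S(\Gamma)$. By Lemma~\ref{lem:capture}(1) and compactness, $T$ contains a state that is trivial on the given boundary subgroup. Proposition~\ref{prop:boundary} for the group $\Gamma$ gives $\tau_x(I)=0$. By continuity this holds for all $x\in X$, so $I=0$.
\end{proof}

\begin{thm}\label{thm:generic}
Let $G$ be a second-countable Hausdorff \'etale groupoid. Then $C_0(X)$ has the ideal intersection property in $C^*_r(G)$ if and only if $G^x_x$ is C*-simple for a comeagre set of $x\in X$.
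\end{thm}

\begin{proof}
The trivial subgroup of a C*-simple group is a boundary subgroup. So the condition is sufficient by Lemma~\ref{lem:tame} and Proposition~\ref{prop:pointwise}.

Conversely, suppose $C_0(X)$ detects ideals. By Theorem~\ref{thm:main}(a) there is a boundary $Y$ with $\Iso(G\ltimes Y)^\circ=Y$. Following \cite{Bol}, for compact $Q\subseteq G\setminus X$ let $Z_Q$ be the set of $x$ such that $G^x_x$ has an amenable subgroup all of whose conjugates in $G^x_x$ meet $Q$. Countably many sets $Z_Q$ cover the units whose isotropy is not C*-simple. We show that each $Z_Q$ is meagre.

We first recall two observations from \cite{Bol}, with proofs. The first is that $Z_Q$ has the Baire property. Cover $G$ by open bisections $B_k$, $k\in\mathbb N$. Let $\sigma_k(x)$ be the element of $B_k\cap G^x_x$ if there is one, and $x$ otherwise. These Borel maps enumerate each $G^x_x$. Consider the pairs $(x,J)\in X\times2^{\mathbb N}$ for which $\{\sigma_k(x):k\in J\}$ is a subgroup that satisfies F\o lner's condition and all of whose conjugates meet $Q$. These requirements quantify over countable sets only, so the pairs form a Borel set. Its projection $Z_Q$ is analytic, and so has the Baire property \cite[Theorem~21.6]{Kec}.

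The second is that for $x\in Z_Q$, every Furstenberg subgroup of $\Gamma=G^x_x$ meets $Q$. An amenable subgroup $K$ witnessing $x\in Z_Q$ fixes a probability measure $\nu$ on $\partial_F\Gamma$. Given $\omega\in\partial_F\Gamma$, choose $t_i\in\Gamma$ with $t_i\nu\to\delta_\omega$. Since $Q\cap\Gamma$ is finite, one element of $Q$ lies in $t_iKt_i^{-1}$ along a subnet. That element fixes $\omega$.

Suppose $Z_Q$ is not meagre. Then $U\setminus Z_Q$ is meagre for some nonempty open set $U$. The saturation of $U\setminus Z_Q$ is also meagre. Its complement $X_0$ is dense and invariant, and $X_0\cap U\subseteq Z_Q$. Let $M$ be the set of measures $\mu\in\Prob(Y)_x$, with $x\in X_0$, that are fixed by some Furstenberg subgroup of $G^x_x$. This set is invariant, and by amenability it meets the fibre over every point of $X_0$. So $\overline M$ is a subflow, and it contains every point mass.

Let $y\in p^{-1}(U)$, and choose $\mu_i\in M$ with $\mu_i\to\delta_y$. Eventually $\mu_i$ lies over $X_0\cap U$, so it is fixed by some $g_i\in Q$. A cluster point $g\in Q$ of $(g_i)$ fixes $y$. Thus $p^{-1}(U)$ is contained in the source of the compact set $\{(g,y)\in\Iso(G\ltimes Y):g\in Q\}$. This set has empty interior, by the choice of $Y$. It is covered by finitely many open bisections, so its source is nowhere dense. This is a contradiction.
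\end{proof}

\section{Examples from graded groupoids and integer matrices}\label{sec:examples}

We first give a class of groupoids for which Theorem~\ref{thm:main} determines all families that detect ideals. A \emph{grading} of $G$ by a discrete group $\Gamma$ will mean a continuous homomorphism $c\colon G\to\Gamma$ that is injective on every isotropy group. Groupoids of partial actions of $\Gamma$ are graded by $\Gamma$, and Deaconu--Renault groupoids of rank $k$ are graded by $\Z^k$.

\begin{thm}\label{thm:graded}
Let $G$ be a Hausdorff \'etale groupoid graded by $\Gamma$. Suppose that either
\begin{enumerate}
\item $\Gamma$ is FC-hypercentral, for example virtually nilpotent; or
\item $\Gamma$ is countable and all its amenable subgroups are finitely generated and virtually nilpotent, for example $\Gamma$ is hyperbolic.
\end{enumerate}
Then a family of open subgroupoids detects ideals in $C^*_r(G)$ if and only if it locally constrains $\FC(G)$.
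\end{thm}

\begin{proof}
For a boundary $Y$, the groupoid $\GG=G\ltimes Y$ is graded by $c(g,y)=c(g)$. Put $N=\Iso(\GG)^\circ$. We claim that if $V\subseteq Y$ is open and $c(\GG|_V)$ lies in a subgroup $\Lambda\le\Gamma$, then
\begin{equation}\label{eq:transfer}
N|_V\cap c^{-1}(\FCH(\Lambda))\subseteq\FCH(\GG).
\end{equation}
Let $(\Lambda_\alpha)$ and $(N_\alpha)$ be the upper FC-series of $\Lambda$ and $\GG$. We show by induction that $N|_V\cap c^{-1}(\Lambda_\alpha)\subseteq N_\alpha$. The case $\alpha=0$ is injectivity of $c$ on isotropy, and limit ordinals are immediate. Let $C\subseteq\Lambda_{\alpha+1}$ be a conjugacy class of $\Lambda$. It lies in finitely many cosets of $\Lambda_\alpha$. The open set $N|_V\cap c^{-1}(C)$ is invariant under $\GG|_V$, and by the inductive hypothesis each of its fibres lies in finitely many cosets of the corresponding fibre of $N_\alpha$. The same is then true of the fibres of its saturation under conjugation by $\GG$, which is open and invariant. So this set lies in $N_{\alpha+1}$, proving \eqref{eq:transfer}.

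In case (1), take $Y=V=X$ and $\Lambda=\Gamma$, and apply Theorem~\ref{thm:main}(b).

In case (2), let $Y$ be the boundary of Lemma~\ref{lem:means}. For $y\in Y$, the mean $k\mapsto y(k\circ c)$ on $\ell^\infty(\Gamma)$ is invariant under left translation by $c(N_y)$. Hence $c(N_y)$ is amenable. There are only countably many amenable subgroups $A$, and each set $\{y:c(N_y)\subseteq A\}$ is closed. By Baire's theorem, any nonempty open subset of $Y$ has a nonempty open subset $V_0$ on which $c(N_y)\subseteq A$ for a fixed $A$.

All subgroups of $A$ are finitely generated, so we can choose $y\in V_0$ with $R=c(N_y)$ maximal. Since $R$ is finitely generated and $N$ is open, $c(N_{y'})\supseteq R$ for all $y'$ in a neighbourhood $V\subseteq V_0$ of $y$. By maximality, $c(N_{y'})=R$ on $V$. Therefore $c(\GG|_V)$ lies in the normalizer $\Lambda$ of $R$ in $\Gamma$. The sets $V$ obtained in this way have dense union. By \eqref{eq:transfer} and Theorem~\ref{thm:main}(b), it remains to show that $R\subseteq\FCH(\Lambda)$.

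The group $R$ has a finite characteristic series whose factors are finite or free abelian of finite rank. Consider a factor $\Z^d$. For $t\in\Lambda$ the group $\langle R,t\rangle$ is amenable, hence virtually nilpotent, so the eigenvalues $\zeta$ of $t$ on $\Z^d$ are roots of unity. Let $\Lambda^0$ be the kernel of the action of $\Lambda$ on $(\Z/3\Z)^d$. For $t\in\Lambda^0$, the number $(\zeta-1)/3$ is an algebraic integer all of whose conjugates have modulus less than one, so $\zeta=1$. Thus $\Lambda^0$ acts by unipotent matrices. By Kolchin's theorem, repeatedly taking $\Lambda^0$-fixed points in quotients gives a finite $\Lambda$-invariant series of $\Z^d$ on whose factors $\Lambda^0$ acts trivially. So $R$ has a finite $\Lambda$-invariant series on whose factors $\Lambda$ acts through finite groups. This gives $R\subseteq\FCH(\Lambda)$.
\end{proof}

Next let $P$ be a submonoid of a group $\Gamma$, with group of units $P^*$. Its reduced Toeplitz algebra $\mathcal T_\lambda(P)$ is $C^*_r(\Gamma\ltimes\Omega)$ for a partial action of $\Gamma$ on the spectrum $\Omega$ of the diagonal. The subgroup $P^*$ acts globally, and it is the stabilizer of a point $\chi_e$ with dense orbit; see \cite{LS} and \cite[Section~5]{EGL}. Laca and Sehnem \cite[Theorem~5.1]{LS} proved that $C(\Omega)\rtimes_rP^*$ detects ideals. We can always replace $P^*$ by an amenable subgroup.

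\begin{cor}\label{cor:monoid}
Let $A\le P^*$ contain a boundary subgroup of $P^*$; for example, let $A$ be a Furstenberg subgroup. Then a representation of $\mathcal T_\lambda(P)$ is faithful if and only if it is faithful on $C(\Omega)\rtimes_rA$.
\end{cor}

\begin{proof}
All units are tame. At each point of the orbit of $\chi_e$, some boundary subgroup of the isotropy group is conjugate into $A\ltimes\Omega$. Apply Proposition~\ref{prop:pointwise}.
\end{proof}

For integer matrices, the sufficient and the necessary conditions give the same answer.

\begin{prop}
Let $n\ge2$ and $P=M_n(\Z)\cap GL_n(\Q)$, and let $A$ be a subgroup of $P^*=GL_n(\Z)$. Then $C(\Omega)\rtimes_rA$ detects ideals in $\mathcal T_\lambda(P)$ if and only if $-1\in A$.
\end{prop}

\begin{proof}
The action of $GL_n(\Z)$ on the projective space of $\mathbb R^n$ is minimal and strongly proximal \cite{Fur}. Only scalar matrices fix a nonempty open subset pointwise. So $\{\pm1\}$ is a boundary subgroup, and Corollary~\ref{cor:monoid} gives sufficiency. Conversely, $-1$ is central in $GL_n(\Q)$ and fixes $\chi_e$, so it acts trivially on $\Omega$. Hence $\{-1\}\times\Omega$ is an invariant open subset of the FC-centre. If $A\ltimes\Omega$ detects ideals, then Theorem~\ref{thm:main} shows that some element of this set is captured. Therefore $-1\in A$.
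\end{proof}

\end{document}
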